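\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, bm}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\bx}{\bm x}
\newcommand{\bp}{\bm p}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\len}{\textnormal{len}}

\begin{document}

\title{On Waring's problem for integral forms of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11E76, 11P05, 11E25}

\keywords{Waring's problem, sums of powers of linear forms, $g$-invariants, local-global principle}

\begin{abstract}
Let $g(n,k)$ be the least $s$ such that every sum of $k$-th powers of integral linear forms in $n$ variables is a sum of $s$ such powers. This number is known to be finite when $n = 1$ or $k = 2$. We show that it is infinite exactly when $n \geq 2$ and $k \geq 4$ is even. In these cases the number of summands needed for the forms with coefficients bounded by $H$ has order $n^k \log H$ for large $H$, and the local-global principle fails however many summands are allowed.
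\end{abstract}

\maketitle

\section{Introduction}

An integral form $f(\bx)$ of degree $k \geq 2$ in the variables $\bx = (x_1, \ldots, x_n)$ is represented by the sum of $s$ $k$-th powers if there are linear forms $\ell_1, \ldots, \ell_s$ with integer coefficients such that
\begin{equation} \label{waring}
f(\bx) = \ell_1(\bx)^k + \cdots + \ell_s(\bx)^k.
\end{equation}
Waring's problem for integral forms asks for a value of $s$, depending only on $n$ and $k$, which serves for every $f$ that has a representation \eqref{waring} at all. The case $n = 1$ is the classical problem of Waring, and the case $k = 2$ is the problem that goes back to Mordell \cite{mordell}. Does such an $s$ exist in general? If not, how fast must $s$ grow with the coefficients of $f$? Do local conditions decide the solubility of \eqref{waring} once $s$ and $f$ are large? We answer all three questions.

We first fix some notation. For $\bv \in \rr^n$, let $\ell_{\bv}$ be the linear form $\bv \cdot \bx$. Let $\Sigma(n,k)$ be the set of finite sums of the forms $\ell_{\bv}^k$ with $\bv \in \z^n$. A {\em decomposition} of $f \in \Sigma(n,k)$ is a list $\bw_1, \ldots, \bw_s$ of nonzero vectors in $\z^n$, with repetitions allowed, such that $f = \sum_j \ell_{\bw_j}^k$. The {\em length} $\len(f)$ is the smallest possible $s$. The {\em height} of $f$ is the largest absolute value of its coefficients. We set
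$$g(n,k) := \sup\{\len(f) : f \in \Sigma(n,k)\},$$
and write $g(n,k;H)$ for the same supremum taken over the forms of height at most $H$.

Hilbert \cite{hilbert} proved that there is a number $g(k)$ such that every nonnegative integer is a sum of $g(k)$ $k$-th powers of nonnegative integers. For quadratic forms, Mordell \cite{mordell} and Ko \cite{ko} showed that $g(n,2) = n+3$ when $n \leq 5$. Icaza \cite{icaza} proved that $g(n,2)$ is finite for every $n$, and a subexponential bound can be found in \cite{bcil}. Icaza's proof rests on the theorem of Hsia, Kitaoka and Kneser \cite{hkk}: a positive definite quadratic form in at least $2n+3$ variables represents every positive definite $n$-ary form of sufficiently large minimum that it represents locally.

In arbitrary degree, Davenport raised the question for forms over a field, and it was treated in that setting by Ellison \cite{ellison}. Over $\q$, for instance, Carath\'eodory's theorem on convex cones and Hilbert's theorem together bound the number of summands. The real theory is developed in Reznick's memoir \cite{reznick}. Over $\z$, equation \eqref{waring} has been studied with the circle method by Arkhipov and Karatsuba \cite{ak}, Parsell \cite{parsell}, and Brandes \cite{brandes}. The main terms obtained in this way involve a real density which is not bounded away from zero on $\Sigma(n,k)$, so they give no bound on $g(n,k)$. As far as we know, the finiteness of $g(n,k)$ had not been decided for any $n \geq 2$ and even $k \geq 4$.

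Our main results are the following.
\begin{itemize}
\item The number $g(n,k)$ is finite if and only if $n = 1$, $k = 2$, or $k$ is odd (Theorem \ref{classification}).

\item For even $k \geq 4$, the analogue of the Hsia-Kitaoka-Kneser theorem for binary forms and sums of $s$ $k$-th powers is false for all large $s$ (Theorem \ref{localglobal}).

\item For $n \geq 2$, even $k \geq 4$, and $H \geq (2n)^{2k}$, the ratio of $g(n,k;H)$ to $n^k \log H$ lies between two positive constants depending only on $k$ (Theorem \ref{growth}).
\end{itemize}
The examples are explicit. If $k \geq 6$ is even, then the sum of the first $N$ terms of
$$x^k + y^k + (x+y)^k + (x+2y)^k + (2x+3y)^k + (3x+5y)^k + \cdots,$$
whose coefficients are the Fibonacci numbers, is not a sum of $k$-th powers of integral linear forms in any other way. For $k = 4$ it has length at least $N/2$.

The upper bounds are in Section \ref{upper}. In Section \ref{rigid} we show how to force a given summand into every decomposition of a form, and we prove the first result. The other two are proved in Sections \ref{local} and \ref{long}.

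\section{Upper bounds for the length} \label{upper}

We begin with the cases in which the length is bounded. They are either known or immediate.

\begin{prop} \label{finitecases}
If $n = 1$, $k = 2$, or $k$ is odd, then $g(n,k)$ is finite.
\end{prop}
\begin{proof}
Suppose that $k$ is odd. Since $-\ell_{\bv}^k = \ell_{-\bv}^k$, the set $\Sigma(n,k)$ is a subgroup of a free abelian group of finite rank. It is therefore generated by finitely many powers $\ell_{\bv_1}^k, \ldots, \ell_{\bv_r}^k$. Every integer is a sum of $g(k)$ $k$-th powers of integers, so $g(n,k) \leq r\,g(k)$. For even $k$, the case $n = 1$ is Hilbert's theorem and the case $k = 2$ is Icaza's.
\end{proof}

In the remaining cases there is a bound in terms of the height. It comes from the pigeonhole argument of Eisenbrand and Shmonin \cite{es}.

\begin{prop} \label{logbound}
If $k$ is even and $H \geq 1$, then
$$g(n,k;H) \leq g(k) \binom{n+k-1}{k} \log_2(2H+1).$$
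\end{prop}
\begin{proof}
Let $f \in \Sigma(n,k)$ have height at most $H$. Write $f = \sum_{\bw \in X} c_{\bw} \ell_{\bw}^k$ with positive integers $c_{\bw}$ and a set $X \subseteq \z^n$ of the smallest possible size. The coefficient of $x_i^k$ shows that $\sum_{\bw \in X} w_i^k \leq H$. If $\bw^\alpha$ is one of the $D = \binom{n+k-1}{k}$ monomials of degree $k$, then $|\bw^\alpha| \leq \sum_i \frac{\alpha_i}{k} w_i^k$. Hence, for each $Y \subseteq X$, the integer $\sum_{\bw \in Y} \bw^\alpha$ lies in $[-H,H]$. These $D$ integers determine the form $\sum_{\bw \in Y} \ell_{\bw}^k$.

Suppose that $2^{|X|} > (2H+1)^D$. Then two different subsets $Y$ and $Z$ of $X$ give the same form. After removing their common elements, we may assume that they are disjoint and that $Y$ is not empty. Let $c = \min_{\bw \in Y} c_{\bw}$. Subtracting $c$ from the coefficients indexed by $Y$ and adding $c$ to those indexed by $Z$, we express $f$ using a proper subset of $X$. This contradicts the choice of $X$.

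So $|X| \leq D\log_2(2H+1)$, and each $c_{\bw}\ell_{\bw}^k$ has length at most $g(k)$.
\end{proof}

\section{Rigid sums of powers} \label{rigid}

For the rest of the paper, $k$ is an even integer with $k \geq 4$. The first lemma is the classical duality between forms and sums of powers; see \cite{reznick}.

\begin{lem} \label{duality}
Let $\bv_1, \ldots, \bv_r$ and $\bw_1, \ldots, \bw_s$ be nonzero vectors in $\z^n$.
\begin{enumerate}
\item They are decompositions of the same form if and only if $\sum_i P(\bv_i) = \sum_j P(\bw_j)$ for every real form $P$ of degree $k$.

\item In that case, a real form $R$ of degree $1$ or $2$ which vanishes at all the $\bv_i$ also vanishes at all the $\bw_j$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $\bx^\alpha$ in $\ell_{\bv}^k$ is a multinomial coefficient times $\bv^\alpha$, which gives (1). For (2), apply (1) to the nonnegative form $R(\bw)^2 (\bw\cdot\bw)^{k/2 - \deg R}$.
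\end{proof}

The next lemma is where integrality enters. Its hypothesis determines the multiplicity of one summand up to an error less than $1$, and that multiplicity is an integer.

\begin{lem} \label{split}
Let $\bv \in \z^2$ be primitive, let $\varphi$ be a real linear form with $\varphi(\bv) = 1$, and put $d(\bw) = \det(\bv,\bw)$. Let $c$ be a positive integer. Suppose that $\bu_1, \ldots, \bu_r \in \z^2$ satisfy $d(\bu_i) \neq 0$ and $|\varphi(\bu_i)| \leq 1$ for all $i$, and that
$$\delta := \sum_{i=1}^r \varphi(\bu_i)^{k-2} d(\bu_i)^2 < \frac{1}{c+1}.$$
Then, in every decomposition of $c\,\ell_{\bv}^k + \sum_i \ell_{\bu_i}^k$, the vectors lying in $\z\bv$ contribute exactly $c\,\ell_{\bv}^k$.
\end{lem}
\begin{proof}
Let $\bw_1, \ldots, \bw_s$ be a decomposition. As $\bv$ is primitive, $\bw_j \in \z\bv$ if and only if $d(\bw_j) = 0$. These vectors contribute $c'\ell_{\bv}^k$ for some integer $c' \geq 0$. Put
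$$A = \sum_i \varphi(\bu_i)^k \quad \mbox{ and } \quad B = \sum_{d(\bw_j) \neq 0} \varphi(\bw_j)^k.$$
Lemma \ref{duality} with $P = \varphi^k$ gives
\begin{equation} \label{balance}
c + A = \sum_j \varphi(\bw_j)^k = c' + B.
\end{equation}
Since $\varphi(\bu_i)^2 \leq 1 \leq d(\bu_i)^2$, we have $0 \leq A \leq \delta < 1$. By \eqref{balance}, every $\bw_j$ satisfies $\varphi(\bw_j)^k < c+1$, and hence $\varphi(\bw_j)^2 < c+1$. If $d(\bw_j) \neq 0$, it follows that $\varphi(\bw_j)^2 \leq (c+1)d(\bw_j)^2$. Lemma \ref{duality} with $P = \varphi^{k-2}d^2$ now gives
$$0 \leq B \leq (c+1)\sum_j \varphi(\bw_j)^{k-2}d(\bw_j)^2 = (c+1)\delta < 1.$$
Thus the integer $c' - c = A - B$ has absolute value less than $1$, and $c' = c$.
\end{proof}

We now construct vectors to which Lemma \ref{split} can be applied many times in succession. For a positive integer $t$, let $\varepsilon = \frac12(t + \sqrt{t^2+4})$. The roots of $X^2 - tX - 1$ are $\varepsilon$ and $-\varepsilon^{-1}$, and $\varepsilon > t$. Define
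\begin{equation} \label{chain}
\bv_0 = (1,0), \quad \bv_1 = (0,1), \quad \bv_{i+1} = t\bv_i + \bv_{i-1},
\end{equation}
and let
$$\Phi_{N,t} := \ell_{\bv_0}^k + \cdots + \ell_{\bv_{N-1}}^k \in \Sigma(2,k).$$

\begin{prop} \label{rigidchain}
Let $M$, $N$ and $t$ be positive integers such that
\begin{equation} \label{condition}
M(M+1)\,\varepsilon^{-2}\sum_{i=1}^{N-1} \varepsilon^{-(k-4)i} < 1.
\end{equation}
Then every vector in a decomposition of $M\Phi_{N,t}$ is a multiple of exactly one of $\bv_0, \ldots, \bv_{N-1}$, and the multiples of $\bv_h$ contribute $M\ell_{\bv_h}^k$ for each $h$. In particular, $\len(M\Phi_{N,t}) \geq N$.
\end{prop}
\begin{proof}
Define $b_0 = 0$, $b_1 = 1$, and $b_{i+1} = tb_i + b_{i-1}$. Since $b_2 = t < \varepsilon$ and $\varepsilon^2 = t\varepsilon + 1$, induction gives $1 \leq b_i \leq \varepsilon^{i-1}$ for $i \geq 1$. For every $h \geq 0$, the vectors $\bv_h, \bv_{h+1}$ form a basis of $\z^2$, and
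$$\bv_{h+i} = b_{i-1}\bv_h + b_i\bv_{h+1} \quad (i \geq 1).$$
So $|\det(\bv_h, \bv_{h+i})| = b_i$. In particular, the vectors \eqref{chain} are primitive and no two of them are proportional.

Let $\varphi_h$ be the linear form with $\varphi_h(\bv_h) = 1$ and $\varphi_h(\bv_{h+1}) = -\varepsilon^{-1}$. By \eqref{chain}, $\varphi_h(\bv_{h+i}) = (-\varepsilon)^{-i}$ for all $i \geq 0$. For $0 \leq h < N$, consider Lemma \ref{split} with $\bv = \bv_h$, $\varphi = \varphi_h$ and $c = M$, the list of the $\bu_i$ consisting of $M$ copies of each of $\bv_{h+1}, \ldots, \bv_{N-1}$. By \eqref{condition},
$$\delta = M\sum_{i=1}^{N-1-h} \varepsilon^{-(k-2)i}b_i^2 \leq M\varepsilon^{-2}\sum_{i=1}^{N-1}\varepsilon^{-(k-4)i} < \frac{1}{M+1}.$$
Therefore, in any decomposition of $M\sum_{i=h}^{N-1}\ell_{\bv_i}^k$, the multiples of $\bv_h$ contribute $M\ell_{\bv_h}^k$, and the other vectors form a decomposition of $M\sum_{i=h+1}^{N-1}\ell_{\bv_i}^k$. We apply this for $h = 0, \ldots, N-1$ in turn. What remains is a decomposition of the zero form, which is empty because $k$ is even.
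\end{proof}

\begin{cor} \label{larget}
If $t^2 \geq M(M+1)N$, then $\len(M\Phi_{N,t}) \geq N$.
\end{cor}
\begin{proof}
The sum in \eqref{condition} is less than $N$, and $\varepsilon > t$.
\end{proof}

In the following statement $k$ is again any integer greater than $1$.

\begin{thm} \label{classification}
Let $n \geq 1$ and $k \geq 2$. Then $g(n,k)$ is finite if and only if $n = 1$, $k = 2$, or $k$ is odd.
\end{thm}
\begin{proof}
One direction is Proposition \ref{finitecases}. If $k \geq 4$ is even, then $g(2,k)$ is infinite by Corollary \ref{larget} with $M = 1$. The length of a form does not change when it is regarded as a form in more variables, as we see by setting the new variables equal to zero. Hence $g(n,k)$ is infinite for all $n \geq 2$.
\end{proof}

Finiteness is not restored by allowing weights, bounded denominators, or a fixed multiplier.

\begin{cor}
Let $k \geq 4$ be even and let $a$ be a positive integer. Let $F$ be a form, in any number of variables, which is a linear combination with positive rational coefficients of $k$-th powers of rational linear forms. Then there is an $f \in \Sigma(2,k)$ such that $af$ cannot be obtained from $F$ by an integral linear substitution.
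\end{cor}
\begin{proof}
There are positive integers $b$ and $s$ such that $bF$ is a sum of $s$ $k$-th powers of integral linear forms. If $af$ is obtained from $F$, then $\len(abf) \leq s$. Now apply Corollary \ref{larget} with $M = ab$ and $N = s+1$.
\end{proof}

The last result of this section glues many copies of a binary form in such a way that their lengths add up. Sets of $0$-$1$ vectors cut out by quadrics are used in a similar way in \cite{dk} to bound Carath\'eodory numbers over $\rr$ from below.

Let $m \geq k$. For a $k$-element subset $S$ of $\{1, \ldots, m\}$, put
$$X_S = x_0 + \sum_{i \in S} x_i \quad \mbox{ and } \quad Y_S = y_0 + \sum_{i \in S} y_i.$$
For $f \in \Sigma(2,k)$, define $f^{[m]} := \sum_S f(X_S, Y_S) \in \Sigma(2m+2,k)$, where the sum runs over all such $S$.

\begin{prop} \label{glue}
For every $f \in \Sigma(2,k)$ and $m \geq k$, we have $\len(f^{[m]}) = \binom{m}{k}\len(f)$.
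\end{prop}
\begin{proof}
Write a vector in $\z^{2m+2}$ as $(\bp_0, \ldots, \bp_m)$, where $\bp_i = (a_i,b_i)$ lists the coefficients of $x_i$ and $y_i$. Say that it has {\em type $S$} if $\bp_0 \neq 0$, $\bp_i = \bp_0$ for $i \in S$, and $\bp_i = 0$ for all other $i \geq 1$. The associated linear form is then $a_0X_S + b_0Y_S$. A shortest decomposition of $f$ gives a decomposition $\mathcal D$ of $f^{[m]}$ with $\len(f)$ vectors of each type. This proves one inequality.

Let $\mathcal D'$ be any decomposition of $f^{[m]}$. The vectors in $\mathcal D$ satisfy the quadratic and linear equations
$$\bp_i \otimes (\bp_i - \bp_0) = 0 \quad (1 \leq i \leq m), \qquad \bp_1 + \cdots + \bp_m = k\bp_0.$$
By Lemma \ref{duality}(2), so do the vectors in $\mathcal D'$. For such a vector, the first equations say that each $\bp_i$ is $0$ or $\bp_0$. As the vector is nonzero, $\bp_0 \neq 0$, and the last equation shows that it has type $S$ for some $S$.

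Fix $S = \{i_1, \ldots, i_k\}$ and $0 \leq e \leq k$. The monomial $a_{i_1}\cdots a_{i_e}b_{i_{e+1}}\cdots b_{i_k}$ takes the value $a_0^eb_0^{k-e}$ on vectors of type $S$, and vanishes on vectors of every other type. By Lemma \ref{duality}(1), the sum of $a_0^eb_0^{k-e}$ over the vectors of type $S$ is the same for $\mathcal D'$ as for $\mathcal D$. Hence the components $\bp_0$ of the vectors of type $S$ in $\mathcal D'$ form a decomposition of $f$, and there are at least $\len(f)$ of them.
\end{proof}

\section{Local representations} \label{local}

The long forms of the previous section are short over $\q$ and over every $\z_p$. To state this precisely, call a representation \eqref{waring} of a binary form over $\q$ or $\z_p$ {\em nonsingular} if the map $(\ell_1, \ldots, \ell_s) \mapsto \sum_j \ell_j^k$ has Jacobian of rank $k+1$ at that point. This holds if $k+1$ of the forms $\ell_j^k$ are linearly independent, because the derivative obtained by scaling $\ell_j$ is $k\ell_j^k$. A representation over $\z_p$ is {\em primitive} if the $\ell_j$ generate $\z_px + \z_py$. The minimum of a form is its least value at a nonzero integral vector.

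\begin{thm} \label{localglobal}
Let $k \geq 4$ be even, let $s \geq 2(k+1)g(k)$, and let $M$ be a positive integer. There is a positive definite form $f \in \Sigma(2,k)$ of minimum at least $M$ with the following properties.
\begin{enumerate}
\item It has a nonsingular representation by the sum of $s$ $k$-th powers over $\q$, and hence over $\rr$.
\item It has a primitive nonsingular representation by the sum of $s$ $k$-th powers over $\z_p$, for every prime $p$.
\item It is not represented by the sum of $s$ $k$-th powers over $\z$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $f = M\Phi_{N,t}$ with $N = s+1$ and $t^2 \geq M(M+1)N$. Then $f(x,y) \geq M(x^k + y^k)$, and (3) holds by Corollary \ref{larget}. As zero summands may be added, it is enough to prove (1) and (2) with at most $2(k+1)g(k)$ summands.

The forms $\ell_{\bv_0}^k, \ldots, \ell_{\bv_k}^k$ are linearly independent by Vandermonde's determinant. By Carath\'eodory's theorem over $\q$, the form $M\sum_{k < i < N}\ell_{\bv_i}^k$ is a nonnegative rational combination of at most $k+1$ of the $\ell_{\bv_i}^k$. Every nonnegative rational number $a/b = ab^{k-1}/b^k$ is a sum of $g(k)$ rational $k$-th powers. Applying this to these coefficients, and to the coefficient $M$ of each of the first $k+1$ terms of $f$, proves (1).

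The $\z_p$-module generated by all $\ell_{\bv}^k$ with $\bv \in \z^2$ is free of rank $k+1$. By Nakayama's lemma, it has a basis of the form $\ell_{\bu_0}^k, \ldots, \ell_{\bu_k}^k$. So we may write
$$f = x^k + y^k + \sum_{i=0}^k \ell_{\bu_i}^k + \sum_{i=0}^k c_i\ell_{\bu_i}^k, \quad c_i \in \z_p.$$
The sums of $g(k)$ $k$-th powers in $\z_p$ form a compact set containing the positive integers, and hence fill $\z_p$. Expanding each $c_i$ in this way gives a primitive nonsingular representation with $k + 3 + (k+1)g(k)$ summands. This is at most $2(k+1)g(k)$ because $g(k) \geq 2$.
\end{proof}

\section{Existence of forms of logarithmic length} \label{long}

In this section we show that Proposition \ref{logbound} gives the true order of magnitude in both $n$ and $H$.

\begin{thm} \label{growth}
Let $n \geq 2$, let $k \geq 4$ be even, and let $H \geq (2n)^{2k}$. Then
$$\frac{1}{2k}\max\left\{1, \binom{\lfloor n/2 \rfloor - 1}{k}\right\}\log H \leq g(n,k;H) \leq g(k)\binom{n+k-1}{k}\log_2(2H+1).$$
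In particular, $g(n,k;H) \asymp n^k\log H$, with constants depending only on $k$.
\end{thm}

Corollary \ref{larget} is not enough for this, since there $t$ grows with $N$. We keep $t = 1$ instead. Then $\varepsilon$ is the golden ratio $\tau = \frac12(1+\sqrt5)$, and $\bv_i = (F_{i-1},F_i)$, where the $F_i$ are the Fibonacci numbers with $F_{-1} = 1$ and $F_0 = 0$. We have
\begin{equation} \label{fibonacci}
F_{i-1} + F_i\tau = \tau^i \quad \mbox{ and } \quad \Phi_N := \Phi_{N,1} = \sum_{i=0}^{N-1}(F_{i-1}x + F_iy)^k.
\end{equation}
We first prove, in two cases, that
\begin{equation} \label{half}
\len(\Phi_N) \geq N/2 \quad \mbox{ for all } N \geq 1,
\end{equation}
and then pass to $n$ variables by gluing.

\subsection{$n = 2$ and $k \geq 6$}

For $t = M = 1$, the left side of \eqref{condition} is at most
$$2\tau^{-2}\sum_{i=1}^\infty \tau^{-2i} = \frac{2}{\tau^2(\tau^2-1)} = \frac{2}{\tau^3} < 1.$$
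So Proposition \ref{rigidchain} applies for every $N$. The only way for nonzero multiples of $\bv_h$ to contribute $\ell_{\bv_h}^k$ is as a single vector $\pm\bv_h$. Thus \eqref{fibonacci} is the only decomposition of $\Phi_N$ up to order and signs, and $\len(\Phi_N) = N$.

\subsection{$n = 2$ and $k = 4$}

Here the sum in \eqref{condition} is unbounded, and we argue in the ring $\z[\tau]$ instead. We use a device familiar from the study of sums of units, which is to cut a sum in two and take the norm of one part. Conjugation in $\q(\tau)$ is denoted by a prime.

Let $(a_1,b_1), \ldots, (a_s,b_s)$ be a decomposition of $\Phi_N$. Put $\xi_j = a_j + b_j\tau$ and $m_j = \xi_j\xi_j'$, so that $m_j$ is a nonzero integer. Put $\lambda = \tau^4$. Then $\lambda' = \lambda^{-1}$ and $\lambda + \lambda^{-1} = 7$. Apply Lemma \ref{duality} to the quartic forms $(a+b\tau)^2(a+b\tau')^2$ and $(a+b\tau)^4$. In view of \eqref{fibonacci}, we obtain
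\begin{equation} \label{moments}
\sum_{j=1}^s m_j^2 = N \quad \mbox{ and } \quad \sum_{j=1}^s \xi_j^4 = \frac{\lambda^N - 1}{\lambda - 1}.
\end{equation}
Let $p_j = (\lambda-1)\xi_j^4$ and $q_j = -p_j' = (1-\lambda^{-1})(\xi_j')^4$. These numbers are positive, and $p_jq_j = 5m_j^4$.

For any subset $J$ of $\{1, \ldots, s\}$, the second equation in \eqref{moments} gives
$$\alpha := 1 + \sum_{j \in J}p_j = \lambda^N - \sum_{j \notin J}p_j, \quad \mbox{ and hence } \quad \alpha' = \lambda^{-N} + \sum_{j \notin J}q_j.$$
Thus $\alpha$ is a totally positive algebraic integer, and $\alpha\alpha' \geq 1$. It follows that $\lambda^{-z}\alpha + \lambda^z\alpha' \geq 2$ for every real $z$. Given $z$, we choose $J = \{j : \lambda^{-z}p_j \leq \lambda^zq_j\}$ and find that
\begin{equation} \label{cover}
\sum_{j=1}^s \min\{\lambda^{-z}p_j,\, \lambda^zq_j\} \geq 2 - \lambda^{-z} - \lambda^{z-N}.
\end{equation}
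The $j$-th term on the left equals $\sqrt5\,m_j^2\lambda^{-|z-z_j|}$, where $z_j$ is defined by $\lambda^{2z_j} = p_j/q_j$. Since the right side is less than $2$, inequality \eqref{cover} remains true when each term on the left is replaced by its minimum with $2$. For $G \geq 2$,
$$\int_{-\infty}^{\infty}\min\{2,\, G\lambda^{-|z|}\}\,dz = \frac{4}{\log\lambda}\left(1 + \log\frac{G}{2}\right),$$
and this applies to $G = \sqrt5\,m_j^2$. The integral over $[0,N]$ of the right side of \eqref{cover} is at least $2N - 2/\log\lambda$. Therefore,
$$N\log\lambda - 1 \leq 2\sum_{j=1}^s\left(1 + \log\frac{\sqrt5\,m_j^2}{2}\right).$$
Using $1 + \log u \leq u$ with $u = m_j^2/3$, and then the first equation in \eqref{moments}, we get
$$N\log\lambda - 1 \leq 2\sum_{j=1}^s\left(\frac{m_j^2}{3} + \log\frac{3\sqrt5}{2}\right) = \frac{2N}{3} + s\log\frac{45}{4}.$$
Now $\log\lambda = 1.924\ldots > \frac{23}{12}$ and $\log\frac{45}{4} = 2.420\ldots < \frac52$. So $\frac54N - 1 < \frac52s$, that is, $2s > N - \frac45$. As $s$ and $N$ are integers, $2s \geq N$. This completes the proof of \eqref{half}.

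\subsection{Arbitrary $n \geq 2$}

Let $N$ be the largest integer with $(n\tau^N)^k \leq H$. Since $H^{1/(2k)} \geq 2n$, we have
$$\tau^{N+1} > H^{1/k}/n \geq 2H^{1/(2k)}.$$
As $\tau < 2$ and $\tau^2 < e$, it follows that
\begin{equation} \label{sizeN}
N > \frac{\log H}{2k\log\tau} > \frac{\log H}{k}.
\end{equation}
By \eqref{fibonacci}, the entries of $\bv_i$ lie in $[0,\tau^i]$, and $\sum_{i<N}\tau^{ki} < \tau^{kN}$.

Let $m = \lfloor n/2 \rfloor - 1$. If $m < k$, take $f = \Phi_N$. Its height is at most $2^k\tau^{kN} \leq H$, and its length is at least $N/2$ by \eqref{half}.

If $m \geq k$, take $f = \Phi_N^{[m]}$, a form in $2m+2 \leq n$ variables. A multinomial coefficient of degree $k$ is at most $k!$, so the height of $f$ is at most
$$k!\binom{m}{k}\tau^{kN} \leq (n\tau^N)^k \leq H.$$
Its length is at least $\binom{m}{k}N/2$ by Proposition \ref{glue} and \eqref{half}.

In both cases, \eqref{sizeN} gives the lower bound in Theorem \ref{growth}. The upper bound is Proposition \ref{logbound}. \qed

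\end{document}
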